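# The Foias–Saut expansion of the three-dimensional Navier–Stokes equations generically diverges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every global regular solution of the unforced Navier–Stokes equations on $\mathbb T^3$ has an asymptotic expansion $\sum_n q_n(t)e^{-nt}$, due to Foias and Saut. We answer the question of its convergence in the negative. For generic initial data the series diverges at every time, even in the sense of distributions. The coefficients are bounded by $n^{Cn}$, and generically they exceed $n^{cn}$ infinitely often. The same holds for the normalization map, and the normal form is ill posed in every exponentially weighted space. The proof isolates a long cascade of resonances on the Fourier lattice.

## 1. Introduction

Consider mean-zero, divergence-free fields on $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$ and the equation
$$u'+Au+B(u,u)=0,\qquad A=-\Delta,\quad B(u,v)=\mathbb P(u\cdot\nabla v).$$
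Let $\mathcal R\subset H^1$ be the open set of real data with global regular solutions $\Phi_tu_0$. Let $R_n$ be the projection onto the Fourier modes with $|K|^2=n$. Foias and Saut [8, 9] proved that for $u_0\in\mathcal R$,
$$\Phi_tu_0\sim\sum_{n\ge1}q_n(t;u_0)e^{-nt}\qquad(t\to\infty).\tag{1}$$
The $q_n$ are polynomials in $t$ satisfying
$$q_n'+(A-n)q_n=-\sum_{j=1}^{n-1}B(q_j,q_{n-j}),\qquad R_nq_n(0)=\xi_n.\tag{2}$$
The *normalization map* is $W_n(u_0)=R_nq_n(0;u_0)$.

For any sequence $\xi$ with $\xi_n=R_n\xi_n$, (2) has a unique polynomial solution $q_n[\xi]$. It has degree less than $n$ in $t$ and at most $n$ in $\xi$, and it is supported in $|K|\le n$. The *normal form* of the equation is the flow $\xi_n(t)=e^{-nt}R_nq_n[\xi](t)$.

**Previous results.** At a sink of an analytic ODE, the analogue of (1) converges for large $t$ by the Poincaré–Dulac theorem. For Navier–Stokes, Foias, Hoang, Olson and Ziane [4, 5] studied when (1) converges, in which normed spaces the normal form is well behaved, and where $W$ takes its values. See also the survey [7].

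- Sufficient conditions for convergence are given in [4].
- In [5], $W$ is shown to be continuous into a Banach space with extremely rapidly decaying weights, in which the normal form is well posed.
- The normal form is a formal Poincaré–Dulac normal form [6].
- The expansion holds asymptotically in all Gevrey spaces [10].
- Liu, Lu and Shi [12] recently proved holomorphy of all the $W_n$ on a common complex ball, and used this to obtain a Hartman–Grobman theorem.

To my knowledge, no divergent example and no factorial upper bound were known.

**New results.** For fields $v_n$ supported in $|K|\le n$, put
$$\mathfrak e(v_n)=\limsup_{n\to\infty}\frac{\log\|v_n\|}{n\log n}.$$
This number is the same for all Sobolev norms.

**Theorem 1.** *There are constants $0<\beta_W\le\beta<\infty$ such that*
$$\mathfrak e\big(q_n(t;u_0)\big)\le\beta,\qquad \mathfrak e\big(W_n(u_0)\big)\le\beta_W$$
*for all $u_0\in\mathcal R$ and $t\in\mathbb R$. For $u_0$ in a dense $G_\delta$ subset of $\mathcal R$, both are equalities, for all $t$ simultaneously.*

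For such $u_0$, the series (1) diverges at every $t$ in the sense of distributions, because its terms are unbounded in every $H^{-s}$. Replacing $u_0$ by $\Phi_Tu_0$ gives arbitrarily small real-analytic examples.

Let $\mathcal Z_\sigma$ be the space of sequences of real fields $\xi_n=R_n\xi_n$ with $\sum e^{2\sigma n}\|\xi_n\|_{L^2}^2<\infty$.

**Theorem 2.** *There is $c>0$ with the following property. For every $\sigma\in\mathbb R$, every $\xi$ in a dense $G_\delta$ subset of $\mathcal Z_\sigma$, and every $t_0>0$, we have $\sup_{0\le t\le t_0}\|\xi_n(t)\|_{L^2}\ge n^{cn}$ for infinitely many $n$.*

We do not compute $\beta$, and we do not treat two dimensions or no-slip boundaries.

**Method.** We take the use of a decay-function norm from Blazevski and de la Llave [1], who combine the parameterization method [2] with decay functions [11]. The expansion (1) can be viewed as a parameterization: one solves the invariance equation to finite order, keeps the resonant terms in the reduced dynamics, and controls the remainder in a norm given by a decay function. Tracking the dependence on the order gives the upper bound.

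For the lower bound we take a truncated parameterization as initial data. This removes unwanted low-order terms. We can then isolate one Taylor coefficient of the solution whose highest power of $t$ comes from a single long cascade of resonances. Each interaction in the cascade gains a derivative that is much larger than the divisor it incurs.

Designed frequency cascades are familiar from [3]. The passage to generic divergence by potential theory follows an idea of Ilyashenko and Pérez-Marco [13].

## 2. The upper bound

On $\mathbb Z^3\setminus\{0\}$ take the decay function $\Gamma(K)=c_0|K|^{-4}$, with $c_0$ so small that $\Gamma*\Gamma\le\Gamma$. Let $\mathcal X$ be the space of complex mean-zero divergence-free fields with $\|u\|=\sup_K|u_K|/\Gamma(K)<\infty$. Then $H^4\subset\mathcal X\subset H^2$ and
$$|B(u,v)_K|\le|K|\,\Gamma(K)\|u\|\|v\|.\tag{3}$$
For functions of time write $\|v\|_\sigma=\sup_{t\ge0}e^{\sigma t}\|v(t)\|$.

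**Proposition 3.** *There are $\delta,s>0$ such that for $u_0\in\mathbb B=\{\|u_0\|<\delta\}\subset\mathcal X$ the solution satisfies $\|u\|_1\le2\delta$ and has an expansion (1), (2). The $q_n$ are holomorphic in $u_0$, and*
$$\|q_n(t)\|\le n!^s e^{|t|/4}\quad(t\in\mathbb C),\qquad \Big\|u-\sum_{j\le n}q_je^{-jt}\Big\|_{n+1/2}\le n!^s.$$

*Proof.* We have $|K|\int_0^te^{-|K|^2(t-t')-2t'}dt'\le2e^{-t}$. For small $\delta$, a contraction argument therefore gives $u$, holomorphic in $u_0$, with $\|u\|_1\le2\delta$.

For polynomials put $[P]=\sum_d4^d\|P^{(d)}(0)\|$. Then $\|P(t)\|\le[P]e^{|t|/4}$. Differentiation has norm at most $1/4$, and integration from $0$ has norm $4$. For an integer $D\ne0$, the Neumann series for $(\partial_t+D)^{-1}$ has norm at most $2/|D|$.

Write $u_j=q_je^{-jt}$, $v_n=u-\sum_{j<n}u_j$ and $a_n=[q_n]+\|v_{n+1}\|_{n+1/2}$. Suppose $q_1,\dots,q_{n-1}$ have been constructed. Let $P$ solve (2) with $\xi_n=0$. By (3) and Leibniz's rule,
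$$[P]\le Cn\sum_{j=1}^{n-1}\binom nj a_ja_{n-j}.$$
The function $w=v_n-Pe^{-nt}$ is $O(e^{-(n-1/2)t})$ and satisfies
$$w'+Aw=-\sum_{j=1}^{n-1}B(u_j,v_{n+1-j})-B(v_n,u).$$
For $j<n$, both $\|u_j\|_{j-1/4}$ and $\|v_j\|_{j-1/4}$ are at most $a_j$. Also $\|u_1\|_1\le a_1$. So the $K$-th coefficient of the right side is at most $|K|\Gamma(K)F_ne^{-(n+1/2)t}$, where $F_1=4\delta^2$ and
$$F_n=(a_1+2\delta)a_{n-1}+\sum_{j=2}^{n-1}a_ja_{n+1-j}\qquad(n\ge2).$$

Integrate the modes $|K|^2>n$ from $0$, and the modes $|K|^2\le n$ from $\infty$. The limit $\xi_n=\lim e^{nt}R_nw$ exists uniformly in $u_0$, so it is holomorphic. With $q_n=P+\xi_n$ we get $a_n\le C(\|w(0)\|+[P]+nF_n)$. Thus $a_1\le1$ for small $\delta$, and for $n\ge2$,
$$a_n\le Cn\Big(a_{n-1}+\sum_{j=1}^{n-1}\binom nja_ja_{n-j}+\sum_{j=2}^{n-1}a_ja_{n+1-j}\Big).$$
In the first sum $\binom nj\ge n$. In the second, $n\ge3$ and $j!(n+1-j)!\le\frac2n\,n!$. For large $s$, induction gives $a_n\le n!^s$. ∎

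## 3. Reduction to one lower bound

Sections 4–8 prove the following.

**Proposition 4.** *There is $c>0$ such that, for infinitely many $n$,*
$$\sup_{u_0\in\mathbb B,\ |t|\le1}\|R_nq_n(t;u_0)\|\ge n^{cn}.$$

*Proof of Theorem 1.* We use three classical facts.

- For $T>0$ the map $\Phi_T:\mathcal R\to H^4$ is real analytic, and $\Phi_Tu_0\to0$ in $H^4$ as $T\to\infty$ (see [8] and [12, §3.1]). In particular $\mathcal R$ is connected.
- *Bernstein's inequality.* The supremum of a polynomial of degree at most $n$ on a fixed compact subset of $\mathbb C$ is at most $C^n$ times its supremum on a fixed interval.
- *The two-constants theorem.* If a holomorphic function is bounded by $b_1$ on a disc and by $b_0\le b_1$ on a segment inside it, then at a given interior point it is bounded by $b_0^\theta b_1^{1-\theta}$. Here $\theta>0$ depends only on the geometry.

Let $E_n$ be either the identity for all $n$, or $R_n$ for all $n$. Put
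$$b=\limsup_{n}\frac1{n\log n}\log\sup_{u\in\mathbb B,\,|t|\le1}\|E_nq_n(t;u)\|.$$
The two choices define $\beta$ and $\beta_W$. By Propositions 3 and 4, $0<\beta_W\le\beta\le s$. Uniqueness of asymptotic expansions gives
$$q_n(t;u)=e^{nT}q_n(t-T;\Phi_Tu).\tag{4}$$
This yields the upper bounds in the theorem. It also shows that near each point of $\mathcal R$, the maps $G_n(u)=E_nq_n(0;u)$ extend holomorphically to a common complex ball, on which their suprema have exponent at most $b$.

Call a point of $\mathcal R$ *tame* if the suprema of $\|G_n\|$ over some real neighbourhood have exponent less than $b$. The tame set is open. It is also closed: apply the two-constants theorem on the complexified real lines through a nearby tame point. So if any point is tame, then $0$ is tame.

Suppose $0$ is tame. Apply the two-constants theorem to $\zeta\mapsto G_n(u'+\zeta u'')$ at $\zeta=i$, for small real fields $u',u''$. This gives exponent less than $b$ uniformly on a small complex ball of $\mathcal X$. For large $T$, that ball contains $\Phi_t\mathbb B$ for all $t\in[T,T+1]$. Then (4) and Bernstein's inequality contradict the definition of $b$.

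So no point is tame. The closed sets
$$\{u\in\mathcal R:\|G_n(u)\|\le n^{(b-1/j)n}\text{ for all }n\ge n_0\}\qquad(j,n_0\in\mathbb N)$$
therefore have empty interior. Baire's theorem gives both equalities at $t=0$.

Finally, suppose $\mathfrak e(q_n(t_0;u_0))<b'<\beta$ for some $t_0$ and some $b'>0$. Put $y_n=n!^{-b'}\sup_{t\ge t_0}\|q_n(t)e^{-nt}\|$. Duhamel's formula for (2), together with (3), gives $y_n\le C^n+\sum_{j=1}^{n-1} y_jy_{n-j}$. Hence $y_n\le C_1^n$. Bernstein's inequality now gives $\mathfrak e(q_n(0;u_0))\le b'$. So equality at $t=0$ implies equality at every $t$. ∎

## 4. The cascade

Let $L$ be a large even integer. Set
$$m=L^8,\quad r=L^2,\quad M=20m,\quad \lambda=\frac1{2m},\quad \mu=\frac{3m}4,$$
$$T(j)=\frac{j(j+1)}2,\qquad H_j=2j(j+1).$$
Constants are independent of $L$, and $o(\cdot)$ refers to $L\to\infty$.

### 4.1 States and waves

A term $P(t)e^{-\ell t}e^{iK\cdot x}$ has *state* $(K,\ell)$ and *divisor* $D=|K|^2-\ell$. It is *on shell* if $D=0$. States add when terms interact. We use the coordinates
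$$z=\frac{K_3-1}2,\qquad p=\frac{K_2}2-T(M),\qquad \eta=\frac{\ell-K_1^2-K_2^2-2K_3-3}8.$$
We call $p$ the *position* and $\eta$ the *height*. Then
$$D=4(z^2-2\eta-1).\tag{5}$$

A *wave* is a frequency $l$ with a polarization $w_l\perp l$. Its state is $(l,|l|^2)$. We use five *flat* waves, all with polarization $\mathbf e=(1,0,0)$:
$$V_f=(0,0,2f)\quad(f=-1,1,2,6),\qquad Y=(0,2,-2M).$$
The $V_f$ are called *vertical*. Flat waves do not interact with each other.

We also use *carriers* $X_0,\dots,X_r$, chosen below, with $X_i=(2a_i,-2N,-2Z_i)$ for $i\ge1$. Adding a wave to a state with $K_1=2k$ has the following effect.

| wave | change of $z$ | change of $p$ | change of $\eta$ |
|---|---|---|---|
| $V_f$ | $f$ | $0$ | $f(f-1)/2$ |
| $Y$ | $-M$ | $1$ | $-p$ |
| $X_i$ | $-Z_i$ | $-N$ | $-[ka_i-(p+T(M))N-T(Z_i)]$ |

Adding $Y$ or $X_i$ is a *jump*, and the decrease of $\eta$ is its *drop*.

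If $z$ and $\eta$ are integers, the on-shell states are $z=\pm(2j+1)$, $\eta=H_j$, with $j\ge0$. For fixed $K_1,K_2$ we call them *rungs*. In order of increasing $\ell$ they have $K_3=-1,3,-5,7,\dots$.

By the table, there is exactly one way to pass from a rung to the next using vertical waves. From $z=-(2j+1)$ one must add $4j+2$ copies of $V_1$. From $z=2j+1$ one must add $4j+4$ copies of $V_{-1}$. We call this *climbing*.

Let $\tau(\eta)=2\#\{j\ge0:H_j\le\eta\}$ count the rungs of height at most $\eta$. Since $H_{i+j}-H_i=H_j+4ij$,
$$\tau(\eta+p)-\tau(\eta-1)\le\tau(p)\qquad(\eta,p\in\mathbb Z,\ p\ge0).\tag{6}$$
Put $\omega(\eta)=\sqrt{2\eta_+}$ and $\psi(\eta)=\omega(\eta)-\lambda\eta$. Then $\tau=\omega+O(1)$. The function $\psi$ increases from $0$ to $m$ on $[0,2m^2]$ and decreases on both complementary half-lines. It is concave on $[0,\infty)$.

### 4.2 Choice of the carriers

Define $\pi(p)=(\tau(p)-\lambda p_+)_+-\mu$. Then
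$$\pi(p)=m\,\chi(p/m^2)+O(1),\qquad \chi(x)=\big(\sqrt{2x_+}-x_+/2\big)_+-\tfrac34.$$
The function $\chi$ is positive exactly on $(\frac12,\frac92)$, has simple zeros at the endpoints, and has integral $\frac23$ over this interval.

Choose integers $p_-<p_+$ maximizing $\sum_{p_-\le p<p_+}\pi(p)$. Call the maximum $\Pi$, and put $N=p_+-p_-$. Then
$$p_-=\tfrac12m^2+O(m),\qquad p_+=\tfrac92m^2+O(m),\qquad \Pi=\tfrac23m^3+O(m^2).$$
Moreover $\pi=O(1)$ within distance $O(m)$ of $p_\pm$.

Set $k_0=Lm^2$, and for $1\le i\le r$ set
$$a_i=\Big\lceil\frac{(p_++T(M))N+\frac92m^2}{k_{i-1}}\Big\rceil,\qquad k_i=k_{i-1}+a_i.$$
Since $k_i^2-k_{i-1}^2=O(m^4)$, we have $k_i\asymp Lm^2$ and $a_i\asymp m^2/L$. Choose the integer $p_i=p_++O(L)$ for which
$$g_i:=k_{i-1}a_i-(p_i+T(M))N\in\big[\tfrac92m^2,\tfrac92m^2+N\big).$$

We claim that there are integers with
$$g_i=T(Z_i)+H_j+\varphi,\quad Z_i=2j+2+d,\quad 200\le d=O(\sqrt m),\quad 0\le\varphi\le2d+6.\tag{7}$$
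Start with $d=200$ and the largest $j$ for which $\varphi\ge0$. Then $\varphi=O(m)$. Replacing $(j,Z_i)$ by $(j-1,Z_i+2)$ lowers $\varphi$ by $2d+7$ and raises $d$ by $4$. Repeating this as long as $\varphi$ stays nonnegative proves (7).

Put $h_i=H_j+\varphi$. Then $h_i=g_i/2+O(m^{3/2})$, and
$$2.24m^2\le h_i\le4.26m^2,\qquad \psi(h_i)\ge0.78m,\qquad h_i\le T(Z_i)-\tfrac38.\tag{8}$$
The last quantity is the height of the wave $X_i$ itself.

Give $X_i$ the polarization $(1,a_i/N,0)$. Let $X_0=(2k_0,\,2(p_-+T(M)),\,-1)$, with any unit polarization. It has $z=-1$, $\eta=0$ and $p=p_-$.

### 4.3 The reference cascade

Start from $X_0$. Make $Y$-jumps until the position is $p_1$, and then jump by $X_1$. Make $Y$-jumps until the position is $p_2$, jump by $X_2$, and so on. After $X_r$, make $Y$-jumps until the position is $p_+$.

Each jump has parameters $(j,d,\varphi)$, and its drop is $H_j+\varphi$. For $X_i$ they are given by (7). For a $Y$-jump from position $p$, they are defined by $p=H_j+\varphi<H_{j+1}$, $\varphi\ge0$, and $d=M-2j-2$. In both cases
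$$j\asymp m,\qquad d\ge200,\qquad \varphi\le2d+6,\qquad H_j+\varphi<H_{j+1}.$$

Insert vertical waves as follows.

- Before each jump, climb from $z=-1$ to $z=2j+1$.
- Together with the jump, add $\lfloor\varphi/15\rfloor$ copies of $V_6$, then $\varphi\bmod15$ copies of $V_2$, and enough copies of $V_1$ to make $\sum f=d$. This is possible because $0.4\varphi+28\le d$. Call these waves the *padding* of the jump. The resulting state again has $z=-1$ and $\eta=0$.
- After the last jump, climb to $z=2m+1$.

For a multi-index $\gamma$ of waves, write $K(\gamma)=\sum\gamma_ll$ and $\ell(\gamma)=\sum\gamma_l|l|^2$. Let $\gamma^*$ count the waves of the cascade, and let $\Lambda$ be the number of rungs visited after $X_0$. Then
$$n:=\ell(\gamma^*)=|K(\gamma^*)|^2\asymp rm^4=L^{34},\qquad |\gamma^*|\asymp n,\qquad \Lambda=O(rm^3).\tag{9}$$

Give $V_f$ the *cost* $\lambda f(f-1)/2$, give $Y$ the cost $\mu$, and give carriers cost $0$. Extend the cost additively to multi-indices.

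A $Y$-jump from $p$, with its climb and padding, contributes $\pi(p)$ to the number of rungs minus the cost. An $X_i$-jump contributes $\psi(h_i)+O(1)$, and the last climb contributes $m+1$. Each run of $Y$-jumps has endpoints within $O(L)$ of $p_\pm$. Hence
$$\Lambda-\operatorname{cost}(\gamma^*)=(r+1)\Pi+\sum_{i=1}^r\psi(h_i)+m+O(L^3).\tag{10}$$

## 5. Initial data and trees

Give each wave an amplitude $\varepsilon_l$. Only multi-indices $\gamma\le\gamma^*$ will matter. For $\xi=\sum\varepsilon_lw_le^{il\cdot x}$, the coefficient of $\varepsilon^\gamma$ in the formal parameterization $\sum_j q_j[\xi]e^{-jt}$ has the form $Q_\gamma(t)e^{-\ell(\gamma)t}e^{iK(\gamma)\cdot x}$.

The $Q_\gamma$ are built by the following rule. Two terms with vector polynomials $v,w$, whose states add up to $(K,\ell)$, produce the polynomial $Q$ with
$$Q'+DQ=-i\,\mathbb P_K\big[(v\cdot K)w+(w\cdot K)v\big],\qquad Q(0)=0\ \text{ if }D=0.\tag{11}$$
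Here $\mathbb P_K$ is the orthogonal projection onto $K^\perp$.

Let $I$ be the set of $\gamma\le\gamma^*$ that contain exactly one carrier and have cost at most $m^{5/2}$. Our initial datum is the truncated parameterization
$$u_0(\varepsilon)=\sum_{l\text{ flat}}\varepsilon_l\,\mathbf e\,e^{il\cdot x}+\sum_{\gamma\in I}\varepsilon^\gamma Q_\gamma(0)e^{iK(\gamma)\cdot x}.$$

**Lemma 5.** *There is $\rho>0$ such that, for all large $L$, we have $u_0(\varepsilon)\in\mathbb B$ whenever $|\varepsilon_{V_f}|\le\rho$, $|\varepsilon_Y|\le m^{-5}$ and $|\varepsilon_{X_i}|\le\exp(-m^{18/5})$.*

*Proof.* For $\gamma\in I$, the polynomial $Q_\gamma$ is a sum over at most $5^{|\gamma|}$ orders of adding flat waves to the carrier. Each step multiplies the norm $\sum_d4^d|Q^{(d)}(0)|$ by at most $C|K|/\max(1,|D|)$.

There are $O(m^{3/2})$ copies of $Y$ and $O(m^{7/2})$ copies of $V_{-1},V_2,V_6$. So $|\eta|=O(m^{7/2})$ and $|K_1|+|K_2|\le m^3$ throughout. By (5), the factor is bounded at every step with $z\ge m^3$. A step with $z<m^3$ is among the first $O(m^{7/2})$ steps, and has $|K|\le m^4$. Therefore
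$$|Q_\gamma(0)|\le C^{|\gamma|}\exp\big(O(m^{7/2}\log m)\big).$$
Both $\#I$ and $1/\Gamma(K(\gamma))$ are at most $m^C$. Choosing $\rho$ small proves the lemma. ∎

Now expand the true solution in powers of $\varepsilon$. Coefficients involving two or more flat waves and no carrier vanish. For $\gamma\in I$, induction shows that the coefficient is exactly $Q_\gamma e^{-\ell(\gamma)t}e^{iK(\gamma)\cdot x}$.

For any other $\gamma$ containing a carrier, the coefficient consists of the particular solutions (11), plus a free solution that corrects the initial value. The free solution has a constant vector coefficient and state $(K(\gamma),|K(\gamma)|^2)$. We call it a *restart*.

The coefficient of $\varepsilon^{\gamma^*}$ is thus a finite sum over rooted unordered binary trees.

- The leaves are waves or restarts, and their multi-indices add up to $\gamma^*$.
- A node is *heavy* if its multi-index contains a carrier. Every internal node is heavy.
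- At an internal node the states add and (11) is applied.

Call an internal node *resonant* if it is on shell. The degree in $t$ of a tree's contribution is at most its number of resonant nodes.

A *reference tree* is a tree that follows §4.3, except that each padding may be arranged arbitrarily. Its waves may be added in any order, before or after the jump. For an $X_i$-jump they may also be added to $X_i$ before it joins.

## 6. Rigidity

**Proposition 6.** *For large $L$, every tree with at least $\Lambda$ resonant nodes is a reference tree.*

Fix such a tree. Split its heavy nodes into *segments*. A segment starts at a heavy leaf or at a node with two heavy children, and continues towards the root as long as flat waves are added. Cut each segment at its $Y$-jumps into *blocks*.

The *score* of a block or segment is its number of resonant nodes minus the cost of the flat waves added within it. By (10),
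$$\sum_{\text{segments}}\text{score}-\sum_{\text{restarts}}\text{cost}\ \ge\ (r+1)\Pi+\sum_i\psi(h_i)+m-O(L^3).\tag{12}$$

### Step 0. Bounds for one segment

In a block the height is nondecreasing, say from $\eta^-$ to $\eta^+$. The on-shell nodes of the block have distinct values of $|K_3|$, all of the same parity. By (5), there are at most $\omega(\eta^+)-\omega(\eta^-)+3$ of them. Thus
$$\text{score of a block}\le\psi(\eta^+)-\psi(\eta^-)+3.\tag{13}$$
If $z$ and $\eta$ are integers, the number of on-shell nodes is also at most $\tau(\eta^+)-\tau(\eta^--1)$.

Consider a segment whose $Y$-jumps all start at positions $p\ge0$. Discard initial blocks as long as $\eta^->2m^2$. Then discard final blocks as long as $\eta^+<0$. Each discarded block has score at most $3$.

If any blocks remain, let $y\le2m^2$ be their first height and $x\ge0$ their last. Then $\psi(y)\ge0$ and $\psi(x)\le m$. Sum (13) over these blocks, using $\omega(\eta+p)-\omega(\eta)\le\omega(p)$ at each jump between them. Including the costs of those jumps, the total is at most
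$$\psi(x)-\psi(y)+3+\sum_p\big(\psi(p)-\mu+3\big).$$

If $z$ and $\eta$ are integers, we can use (6) instead and avoid the error at each jump. When $\theta$ blocks are discarded and some remain, this gives
$$\text{score of the segment}\le\Pi+\psi(x)-\psi(y)-(\mu-3)\theta+O(1).\tag{14}$$

In an arbitrary segment, the jumps with $p<0$ come first, and the height is nondecreasing during that part. There the terms $\psi(\eta^+)-\psi(\eta^-)$ add up to at most $m$. So every segment satisfies
$$\text{score}\le2m+C+\sum_{p\in P}(\pi(p)+C)\le\Pi+O(m^2)-\frac m2\,\#\{p\in P:p<0\},\tag{15}$$
where $P$ is the interval of starting positions of its $Y$-jumps.

### Step 1. The shape of the tree

The *spine* is the path from the leaf containing $X_0$ to the root. A *branch* is a heavy subtree hanging from the spine. Define the score of a branch as the sum of its segment scores minus half the cost of its restarts.

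We claim that a branch with $j$ carriers has score at most $(j-2)_+\Pi+O(jm^2)$.

If $j\le2$, the branch has at most three segments. If all its heavy nodes have $p<0$, its score is at most $O(m)$ by (15). Otherwise, take a heavy node with $p\ge0$ that has no other such node below it. It contains at least $T(M)\ge200m^2$ copies of $Y$. Each of them lies in a restart or was added at a negative position. So the score is at most
$$3\Pi+O(m^2)-\tfrac38m\cdot200m^2\le-m^3.\tag{16}$$

If $j\ge3$, the top segment begins at a restart or joins two smaller subtrees. The claim follows by induction from (15) and the inequality $1+(j_1-2)_++(j_2-2)_+\le j-2$ for $j_1+j_2=j$.

Suppose the branches contain $j_1,\dots,j_q$ carriers, so that $\sum j_i\le r$. The spine has $q+1$ segments. By (12),
$$(r+1)\Pi\le\Big(1+\sum_{i=1}^q\big[1+(j_i-2)_+\big]\Big)\Pi+O(rm^2)-\frac12\sum_{\text{restarts}}\text{cost}.$$
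We have $1+(j-2)_+\le j$, with equality only for $j=1$, and $rm^2=o(\Pi)$. Hence $q=r$, and every branch has one carrier.

Any restart now has exactly one carrier and cost $O(rm^2)=o(m^{5/2})$. It would belong to $I$, so **there are no restarts**. In particular, $z$ and $\eta$ are integers on the spine.

The same count excludes the case (16), so all heavy nodes in branches have $p<0$. It also shows that each spine segment has score at least $\Pi-O(rm^2)$. Since the zeros of $\chi$ are simple, displacing an endpoint of $P$ by $v$ from $p_\pm$ loses at least $c\min(v^2/m,m^3)-O(m^2)$ in (15). Therefore
$$\text{each spine segment runs from }p_-+O(Lm^{3/2})\text{ to }p_++O(Lm^{3/2}).\tag{17}$$

### Step 2. The order and positions of the jumps

Apply (14) to each spine segment. Consider the junction where the branch of $X_i$ joins. Use the following notation there.

- $x$ is the last retained height of the preceding segment, and $y$ is the first retained height of the following one.
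- $s$ is the total height added by vertical waves in the branch.
- $\theta$ is the number of discarded blocks on the two sides of the junction, plus the number of $Y$'s in the branch.
- $\kappa=(2h_i)^{-1/2}$, so that $0.34/m\le\kappa\le0.473/m$.

By (8), all heights in the branch are at least $h_i$, and $\omega'\le\kappa$ there. Put
$$J_i=\psi(x)-\psi(y)-(\lambda-\kappa)s-(\mu-3)\theta.$$
By (13) and (14), the total score is at most $(r+1)\Pi+m+\sum J_i+O(r)$. So (12) gives
$$\sum_i\big(J_i-\psi(h_i)\big)\ge-O(L^3).\tag{18}$$

Each $J_i\le m$, so each $J_i\ge-O(rm)$. Consequently $\theta=O(r)$ and $x,|y|,s=O(rm^2)$. Within a spine segment the height decreases only at $Y$-jumps, by at most $5m^2$ each time. So the spine heights immediately before and after the junction are also $O(rm^2)$.

Let $K_1=2k$ and $p$ describe the spine just before the junction. The drop caused by $X_i$ alone is
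$$h=h_i+(k-k_{i-1})a_i-(p-p_i)N.$$
A state does not depend on the order in which its waves are added. The bounds above therefore give $h=O(rm^2)$. If $\theta=0$, then $h=x+s-y$.

Suppose the carriers first go out of order when $X_i$ takes the place of $X_{i'}$, with $i'<i$. Then $(k_{i-1}-k)a_i\ge a_{i'}a_i\ge cm^4/L^2$. But (17) gives $(p-p_i)N=O(m^4/L^3)$. This contradicts $h=O(rm^2)$. So the order is correct, and $h=h_i-eN$ with $e=p-p_i\in\mathbb Z$.

There are three cases.

1. If $\theta\ge1$, then $J_i\le m/4+3$.

2. If $\theta=0$ and $e\ge1$, then $x-y\le h_i-N\le0.27m^2$. Hence $J_i\le\psi(x)-\psi(y)\le\omega(x-y)\le0.74m$.

3. If $\theta=0$ and $e\le0$, use the tangent bound $\psi(x)\le\psi(h_i)-(\lambda-\kappa)(x-h_i)$. Also $\omega(y)-\kappa y\ge\kappa|y|$ for $y\le2m^2$. These give
$$J_i\le\psi(h_i)-(\lambda-\kappa)|e|N-\kappa|y|\le\psi(h_i)-0.1|e|m-\kappa|y|.$$

Compare with (8) and (18), recalling that $L^3=o(m)$. At every junction we get $\theta=0$, $e=0$ and $y=o(m^2)$. We also get $x\ge0.3m^2$, because $J_i\le\omega(x)$. Thus **the sequence of jumps is that of the reference cascade**, and the branches contain no $Y$.

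Moreover, all the estimates leading to (18) are equalities up to $O(L^3)$. So no block is discarded, and each spine block misses only $O(L^3)$ of the rungs in its height range. At each $Y$-jump, the new height $\eta$ satisfies $\omega(\eta+p)-\omega(\eta)\ge\omega(p)-o(m)$. Since $p\asymp m^2$, this forces $\eta=o(m^2)$.

Every spine block therefore starts at height $o(m^2)$ and ends at height at least $0.3m^2$. It contains on-shell nodes, and the first of them has $|K_3|=o(m)$.

### Step 3. The vertical waves

Fix a jump, with reference parameters $(j,d,\varphi)$. Let $S$ be the value of $K_3$ at the last on-shell node of the preceding spine block. Let $S'$ be its value at the first on-shell node of the following block.

For an $X_i$-jump, let $U$ be the value of $K_3$ at the last on-shell heavy node of the branch, possibly the leaf. Write $|U|=2Z_i+2\alpha$ with $\alpha\ge0$. The branch has at most $\alpha$ resonant nodes. For a $Y$-jump put $\alpha=0$. Define
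$$\Omega=\tfrac12(|S|-|S'|)+\alpha.$$
Counting rungs in each block shows that the number of resonant nodes is at most
$$\Lambda+\sum_{\text{jumps}}\big(\Omega-(2j+1)\big).\tag{19}$$
Equality requires that no spine block skip a rung between its first and last ones.

Call a vertical wave *loose* for this jump if it is added after the node $S$ or $U$, and no later than the node $S'$. Define the *excess* of $V_f$ as $(f^2-|f|)/2$. It equals $0,0,1,15$ for $f=-1,1,2,6$. Let $E$ be the total excess of the loose waves.

*Claim.* We have $\Omega\le2j+1$. If equality holds, then $E\le\varphi$, and the non-loose waves in the branch have no excess. If also $E=\varphi$, then $S=4j+3$, $S'=-1$, $\alpha=0$, and no loose wave is $V_{-1}$.

*Proof for $Y$.* Let the nodes $S,S'$ have heights $H_{j_1},H_{j_2}$. Then $\Omega\le2(j_1-j_2)+1$, with equality only if $S>0>S'$. The height balance is
$$H_{j_1}-H_{j_2}+E+\#\{\text{loose }V_{-1}\}=H_j+\varphi<H_{j+1}.$$
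So $j_1-j_2\le j$. If $j_1-j_2=j$, the balance becomes $4jj_2+E+\#\{\text{loose }V_{-1}\}=\varphi$. The claim follows.

*Proof for $X_i$.* Put $S_0=4j+3$, so that $2Z_i=S_0+2d+1$. Sums over $f$ below run over the loose waves.

Adding frequencies gives $2\sum f=S'-S-U$. Adding the values of $\ell$ shows that $S^2+U^2-S'^2+4\sum f^2$ depends only on the first two frequency components. By Step 2 it has its reference value $S_0^2+4Z_i^2-1+8\varphi+4d$.

Write $|S|=S_0+2(g-\alpha)$ and $|S'|=1+2b$. Then $\Omega=2j+1+g-b$, with $0\le b=o(m)$. The identity above becomes
$$S_0g-b(b+1)+\alpha(2d+1)+(g-\alpha)^2+\alpha^2+2E+\sum|f|=2\varphi+d.\tag{20}$$
The right side is $O(\sqrt m)$, while $S_0\asymp m$. So $g\ge b$ forces $g=b=0$. This proves $\Omega\le2j+1$.

In the case of equality, $\sum|f|\ge\frac12(|U|-|S|-1)=d+2\alpha$. Then (20) gives
$$2E\le2\varphi-\alpha(2d+3)-2\alpha^2.$$
Since $\varphi\le2d+6$, we have $\alpha\le1$.

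Suppose $\alpha=1$. Then $E<\varphi$ and $S=-(4j+1)$. If $U<0$, then $\sum|f|\ge Z_i$, contradicting (20). So the branch passes on shell from $K_3=-2Z_i$ to $K_3=2Z_i+2$. The waves used in that passage have both $\sum f$ and $\sum f^2$ equal to $2Z_i+1$. They are therefore all $V_1$, and have no excess.

Suppose $\alpha=0$. Then $S=S_0$, $S'=-1$ and $\sum f=d$. If $E=\varphi$, then (20) gives $\sum|f|=\sum f$, so no loose wave is $V_{-1}$. This proves the claim.

By (19), we have $\Omega=2j+1$ at every jump, and no rung is skipped. So all non-loose waves have excess zero. The total excess is fixed by $\gamma^*$ and equals $\sum\varphi$. Hence $E=\varphi$ at every jump, and all climbs are the reference climbs.

Each jump has at most $\lfloor\varphi/15\rfloor$ loose copies of $V_6$. Their total number is fixed by $\gamma^*$, so equality holds at each jump. Then $E=\varphi$ and $\sum f=d$ determine the numbers of $V_2$ and $V_1$. The loose waves are exactly the padding, which proves Proposition 6. ∎

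## 7. The reference trees have a large sum

**Proposition 7.** *In the solution with datum $u_0(\varepsilon)$, the coefficient of $\varepsilon^{\gamma^*}t^\Lambda e^{-nt}e^{iK(\gamma^*)\cdot x}$ has norm at least $n^{cn}$. It equals the coefficient of $t^\Lambda$ in $Q_{\gamma^*}$.*

*Proof.* The polynomial $Q_{\gamma^*}$ is the sum over trees without restarts. By Proposition 6, both coefficients are therefore the sum over reference trees.

On leading coefficients, (11) divides by $D$ at a nonresonant node and by the new degree at a resonant one. The sum thus equals $1/\Lambda!$ times a product of linear maps applied to $w_{X_0}$. There is one map $\mathcal T$ for each passage from a rung of the cascade to the next. For a passage containing a jump, $\mathcal T$ is a sum over the arrangements of the padding.

We show that a passage with $\nu$ interactions satisfies
$$|\mathcal Tw|\ge(cL)^\nu|w|.\tag{21}$$

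*Numerators.* Let a spine term have frequency $K$ and vector $w\perp K$. Adding a flat wave $l$ produces
$$-i\,\mathbb P_{K+l}\big[K_1w+(w\cdot l)\mathbf e\big]=-iK_1\big(w+O(|l|/K_1)|w|\big).$$
Within one passage the flat waves have $\sum|l|=O(m)$. Their accumulated relative error is therefore $O(m/k_0)=o(1)$.

Adding the bare wave $X_i$ produces $-iK_1(w+O(1/L)|w|)$. This follows from $w_{X_i}\cdot K=K_1(1+O(L^{-2}))$ and $|X_i|=O(m^2)$.

*Divisors.* On the spine, $|z|=O(m)$ and $|\eta|=O(m^2)$. So $|D|=O(m^2)$, while $K_1\ge2Lm^2$. A climbing passage has only one term, so it satisfies (21).

For a jump, first consider the arrangements that add no padding to $X_i$. Call them *main* terms. All padding waves have $f>0$.

- Before the jump, suppose the waves added so far have $\sum f=F>0$. The height has risen by at most $F^2/2$, so (5) gives $D\ge8(2j+1)F>0$.
- After the jump, suppose the remaining waves have $\sum f=F>0$. Then $z=-1-F$ and $-\varphi\le\eta\le0$, so again $D>0$.

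Every main term is therefore $(-i)^\nu\varrho\,(w+o(1)|w|)$, with a positive weight $\varrho\ge(cL)^\nu$. These terms cannot cancel. This proves (21) for $Y$-jumps.

*The other terms of an $X_i$-jump.* Suppose $q\ge1$ padding waves are added to $X_i$. At those $q$ nodes the numerators have norm $O(a_i)$. Their divisors satisfy $|D|\ge8Z_iF-4F^2\ge m$, where $1\le F\le d$ is the partial sum of the $f$'s. The junction itself has norm $O(k_0)$.

Move these $q$ waves, in the same order, to just after the junction. This produces a main term, and for fixed $q$ the correspondence is injective. The $q$ replaced numerators become at least $k_0$. The $q$ replaced divisors become $O(d^2+\varphi)=O(m)$. All other divisors are unchanged.

So the original term has norm at most $C(Ca_i/k_0)^q\varrho|w|$, where $\varrho$ is the weight of its image. Since $a_i/k_0=O(L^{-2})$, all such terms together are $O(L^{-2})$ times the sum of the main terms. This proves (21).

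Multiplying (21) over all passages gives the lower bound $(cL)^{|\gamma^*|-1}/\Lambda!$. By (9), $|\gamma^*|\asymp n$, $\log L\asymp\log n$ and $\log\Lambda!=o(n)$. The proposition follows. ∎

## 8. Conclusion

*Proof of Proposition 4.* The remainder estimate in Proposition 3 is uniform on the polydisc of Lemma 5. So taking Taylor coefficients in $\varepsilon$ commutes with taking the expansion (1).

Since $|K(\gamma^*)|^2=n$, the vector in Proposition 7 is a coefficient of $R_nq_n(t;u_0(\varepsilon))$. Cauchy's estimates in $\varepsilon$ and $t$ give
$$n^{cn}\le\rho^{-|\gamma^*|}\,m^{O(rm^2)}\,e^{(r+1)m^{18/5}}\sup_{u_0\in\mathbb B,\,|t|\le1}\|R_nq_n(t;u_0)\|.$$
By (9), the prefactor is $e^{O(n)}$. Decreasing $c$ and letting $L\to\infty$ proves Proposition 4, and with it Theorem 1. ∎

*Proof of Theorem 2.* Take $\xi=\sum\varepsilon_lw_le^{il\cdot x}$ with $|\varepsilon_l|\le c_1|l|^{-2}e^{-|\sigma||l|^2}$. For a small absolute constant $c_1$, this lies in the unit ball of the complexification of $\mathcal Z_\sigma$. Cauchy's estimate for the coefficient of $\varepsilon^{\gamma^*}$ loses only $e^{O_\sigma(n)}$.

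By Proposition 7, there is then an absolute $c>0$ such that the supremum of $\|R_nq_n[\xi](t)\|_{L^2}$ over that ball and $|t|\le1$ exceeds $n^{2cn}$ for infinitely many $n$.

Suppose one of the closed sets
$$\Big\{\xi\in\mathcal Z_\sigma:\sup_{0\le t\le1/j}\|\xi_n(t)\|_{L^2}\le n^{cn}\text{ for all }n\ge n_0\Big\}\qquad(j,n_0\in\mathbb N)$$
had an interior point. The polynomial $R_nq_n[\xi](t)$ has degree at most $n$ in $\xi$ and in $t$. Bernstein's inequality would bound the supremum above by $C^nn^{cn}$, a contradiction. Baire's theorem completes the proof. ∎

## References

1. D. Blazevski, R. de la Llave, *Localized stable manifolds for whiskered tori in coupled map lattices with decaying interaction*, arXiv:1307.2374.
2. X. Cabré, E. Fontich, R. de la Llave, *The parameterization method for invariant manifolds I*, Indiana Univ. Math. J. 52 (2003).
3. J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, *Transfer of energy to high frequencies in the cubic defocusing nonlinear Schrödinger equation*, Invent. Math. 181 (2010).
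4. C. Foias, L. Hoang, E. Olson, M. Ziane, *On the solutions to the normal form of the Navier–Stokes equations*, Indiana Univ. Math. J. 55 (2006), 631–686.
5. C. Foias, L. Hoang, E. Olson, M. Ziane, *The normal form of the Navier–Stokes equations in suitable normed spaces*, Ann. Inst. H. Poincaré Anal. Non Linéaire 26 (2009), 1635–1673.
6. C. Foias, L. Hoang, J.-C. Saut, *Asymptotic integration of Navier–Stokes equations with potential forces II. An explicit Poincaré–Dulac normal form*, J. Funct. Anal. 260 (2011).
7. C. Foias, L. Hoang, J.-C. Saut, *Navier and Stokes meet Poincaré and Dulac*, arXiv:1711.07184.
8. C. Foias, J.-C. Saut, *Linearization and normal form of the Navier–Stokes equations with potential forces*, Ann. Inst. H. Poincaré Anal. Non Linéaire 4 (1987), 1–47.
9. C. Foias, J.-C. Saut, *Asymptotic integration of Navier–Stokes equations with potential forces I*, Indiana Univ. Math. J. 40 (1991).
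10. L. Hoang, V. Martinez, *Asymptotic expansion in Gevrey spaces for solutions of Navier–Stokes equations*, arXiv:1511.03523.
11. M. Jiang, R. de la Llave, *Smooth dependence of thermodynamic limits of SRB-measures*, Comm. Math. Phys. 211 (2000).
12. R. Liu, K. Lu, L. Shi, *A Hartman–Grobman theorem for the Navier–Stokes equation on $\mathbb T^3$*, arXiv:2610.08058.
13. R. Pérez-Marco, *Total convergence or general divergence in small divisors*, Comm. Math. Phys. 223 (2001).
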